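# Link diagrams with two kinds of faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following Adams, Shinjo and Tanaka, a set $S$ of integers greater than 1 is called universal if every link has a reduced diagram all of whose faces have their sizes in $S$. Every finite set previously known to be universal contains 4, and $\{3,4\}$ was the only known universal pair. We determine all universal sets: $S$ is universal if and only if it contains an element at most 3 and an element at least 4, and $\gcd S=1$. In particular, every link has a diagram made of triangles and pentagons only, and another made of bigons and pentagons only. The proof adapts to link diagrams the tile replacement that DeVos, Georgakopoulos, Mohar and Šámal used for cubic maps.

## 1 Introduction

A connected link diagram cuts the sphere into polygons. If $p_k$ of them have $k$ sides, then Euler's formula reads
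$$\sum_{k}(4-k)\,p_k=8. \tag{1}$$
We consider only connected diagrams that are reduced, that is, have no nugatory crossing, so $p_1=0$. Equation (1) leaves a lot of freedom, and one may ask how few kinds of polygons are enough to draw all links. For a set $S\subseteq\{2,3,4,\dots\}$, an *$S$-diagram* is a diagram all of whose faces have their sizes in $S$. Adams, Shinjo and Tanaka [1] call $S$ *universal* if every link has an $S$-diagram, and they initiated the study of which sets are universal.

Several families are known. It is proved in [1] that the infinite sets $\{3,5,7,\dots\}$, $\{2,n,n+1,\dots\}$ for $n\ge3$, and $\{3,n,n+1,\dots\}$ for $n\ge4$ are universal, and that so are $\{3,4,5\}$ and $\{2,4,5\}$. Other proofs for $\{3,4,5\}$ appear in [8, 11], and diagrams with only two odd faces are constructed in [1, 6]. In the opposite direction, (1) forces a universal set to contain 2 or 3, and its elements cannot have a common divisor greater than 1 [1, Theorem 2.3]. The authors of [1] asked whether two sizes can ever suffice. They observed that the only candidates are $\{2,n\}$ with $n$ odd and $\{3,n\}$ with $n$ not divisible by 3. The strongest result so far settles one of these candidates.

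**Theorem 1.1** (Shinjo and Tanaka [12]). *The set $\{3,4\}$ is universal, and so is $\{2,4,n\}$ for every odd $n\ge5$.*

In fact, Shinjo and Tanaka show that every solution of (1) with $p_2=0$ is realized by a diagram of any given link, provided that $p_4$ may be changed. This is a descendant of Eberhard's theorem [5] on cubic polyhedra, by way of its 4-valent version due to Grünbaum [7] and Jeong's version for knot projections [9]. All the finite universal sets above contain 4. The reason is that the constructions fill most of the sphere with quadrilaterals, which are invisible in (1).

For cubic maps the same role is played by hexagons. DeVos, Georgakopoulos, Mohar and Šámal [4] showed how to do without them. They build their maps from pieces with the boundary of a flat hexagonal patch, and replace each block of four hexagons by a tile of two pentagons and two heptagons. Manecke [10] obtained further theorems with two kinds of added polygons. These results concern the graph only, and do not address the curves traced out in it or the links that it can represent.

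We use the idea of [4] to complete the classification of universal sets.

**Theorem 1.2.** *For a set $S\subseteq\{2,3,4,\dots\}$ the following are equivalent.*

1. *Every link has an $S$-diagram.*
2. *Infinitely many knots have an $S$-diagram.*
3. *$S$ contains an element at most 3 and an element at least 4, and $\gcd S=1$.*

Thus the minimal universal sets are
$$\{2,n\}\ \ (n\ge5\text{ odd}),\qquad \{3,n\}\ \ (n\ge4,\ 3\nmid n),\qquad \{2,3,n\}\ \ (6\mid n). \tag{2}$$
So every candidate pair of [1] is universal, apart from the trivial exception $\{2,3\}$. We take the case $\{3,4\}$ from Theorem 1.1. To our knowledge, all the other sets in (2) are new.

Three devices in the proof come from [1]. One is to lay an unknotted grid over a link. Another is to enlarge faces by connected sums with diagrams of the unknot. The third is to add a crossing inside a quadrilateral, which turns three quadrilaterals into two triangles and two pentagons. In [1] this last move serves to attach the grid to the link. Here it plays the part of the tile of [4] and is applied throughout the grid, so that the arrangement of the tiles itself encodes the link. Section 4 explains what else this method gives.

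## 2 Definitions

A *shadow* is a connected 4-regular graph embedded in the sphere. Its vertices are called *crossings*, and going straight ahead at every crossing decomposes it into closed *curves*. The *size* of a face is its number of corners. A shadow is *reduced* if the four corners at each crossing lie in four different faces. A system of curves *carries* a link $L$ if some choice of over- and undercrossings makes it a diagram of $L$.

We often describe a shadow as the closure of a braid word in $\sigma_1,\dots,\sigma_{m-1}$, with signs ignored. Such a shadow is reduced if each letter occurs at least twice. It has one face with a corner at every $\sigma_1$ and one with a corner at every $\sigma_{m-1}$. Every other face lies between two cyclically consecutive occurrences of some $\sigma_i$, and its size is 2 plus the number of letters $\sigma_{i\pm1}$ between them.

A *tangle* is a connected piece of a shadow in a disc, with four ends NW, NE, SE and SW. The ends separate four outer regions, called the top, right, bottom and left *sides*. The other regions are the *inner faces*. We always require that a tangle contains no closed curve, and that the four corners at each crossing lie in four different regions. The *type* $(t,r,b,l)$ of a tangle lists the numbers of corners in its four sides. Its *pairing* is $\asymp$, $\parallel$ or $\times$, according as the arc from NW ends at NE, SW or SE.

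Let $H_k$ be a horizontal row of $k$ crossings. It has type $(k,1,k,1)$, its inner faces are bigons, and its pairing is $\times$ for odd $k$ and $\asymp$ for even $k$. Its rotation $V_k$ has type $(1,k,1,k)$ and pairing $\times$ or $\parallel$, respectively.

We combine tangles in the usual way [3].

- The *sum* $T+T'$ places $T$ to the left of $T'$. It has type $(t+t',r',b+b',l)$ and one new inner face, of size $r+l'$. For pairings, $\asymp$ is neutral, two copies of $\times$ give $\asymp$, and $\parallel$ with $\times$ gives $\parallel$. We never add two tangles of pairing $\parallel$, as this would create a closed curve.
- The *stack* $T*T'$ places $T$ above $T'$. It has type $(t,r+r',b',l+l')$ and one new inner face, of size $b+t'$. The rules for pairings are the same, with $\asymp$ and $\parallel$ interchanged.

An *$(x,y)$-pad* for $S$ is a reduced shadow with a single curve and a marked edge, such that the two faces at this edge have sizes $x$ and $y$ and all other faces have their sizes in $S$. To *insert* the pad into an edge $e$ of a shadow or tangle is to form the connected sum along $e$ and the marked edge. The two regions at $e$ gain $x$ and $y$ corners, in whichever order we choose, and all new faces have their sizes in $S$. The number of curves, the pairing and reducedness are preserved. In particular:

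> $(*)$ Suppose that the labels of some pads add up to $(x,y)$. Inserting these pads into both the NE end and the SW end of a tangle adds $(x,y,x,y)$ to its type.

We come to the main building block. A *tromino* in a reduced shadow consists of three distinct quadrilateral faces $A,F,B$, where $A$ and $B$ meet $F$ along opposite edges of $F$. Choose a thin disc that runs across $F$ from $A$ to $B$ and meets the shadow only in a short piece of each of these two edges. To *twist* the tromino with a tangle $T$ is to replace the contents of this disc by $T$, with its top side facing $A$ and its bottom side facing $B$. Then $A$ and $B$ have sizes $4+t$ and $4+b$, and $F$ falls into two faces of sizes $2+l$ and $2+r$. The shadow stays reduced. Trominoes with no common face can be twisted independently.

For $n\in S$ with $n\ge5$, an *$n$-tile* for $S$ is a tangle of pairing $\times$ and type $(n-4,r,n-4,l)$, such that $r+2$, $l+2$ and the sizes of all inner faces belong to $S$. Twisting with a tile therefore exchanges three quadrilaterals for faces with sizes in $S$. Its effect on the curves is that of a single new crossing. For example, $H_1$ is a 5-tile for $\{3,5\}$, and $V_3$ is a 5-tile for $\{2,5\}$.

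Link types are controlled by the following standard facts.

**Lemma 2.1.**

(a) *The crossings of a tangle of pairing $\times$ can be chosen so that it is isotopic, with its ends fixed, to a single crossing of either prescribed sign.*

(b) *Let a system of curves carry $L$, and let $\alpha$ be a subarc containing no crossing. If $\alpha$ is replaced by any arc $\gamma$ in general position with the same ends, then the new system also carries $L$.*

*Proof.* For (a), put one arc entirely above the other and let the height decrease along each of them. Each arc can then be straightened within its own layer, and the choice of the upper arc determines the sign. For (b), let $\gamma$ pass over everything else, with its height decreasing along it. Then $\gamma$ is an unknotted arc in a ball above the rest of the diagram, so it is isotopic to $\alpha$. ∎

## 3 Proof of Theorem 1.2

We first show that one tile is enough to draw every link. We then construct the tiles.

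**Theorem 3.1.** *Let $n\in S$ with $n\ge5$, and suppose that there is an $n$-tile for $S$. Suppose also that*

(A) *$3\in S$, or*

(B) *$2\in S$ and $n$ is odd.*

*Then $S$ is universal.*

*Proof.* Let $L$ be a link. We will draw a square grid of meridians and parallels on the sphere, divide its quadrilaterals into trominoes, and twist them all. The horizontal trominoes turn the meridians into a closed braid representing $L$. The vertical ones merge the parallels into a single curve. This curve is finally spliced into $L$, where it does no harm by Lemma 2.1(b). If both (A) and (B) hold, we follow either one of the two cases.

**The grid.** By Alexander's theorem [2], $L$ is the closure of a braid. Stabilizing, we may take it to be a non-empty word $\beta$ on $p-1$ strands, where $p=3g+2$ and $g\ge3$ is odd. Note that $p$ is odd. For $2\le i\le p-1$, write $x_i$ for the generator that crosses strands $i-1$ and $i$.

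In case (B), let $i_1,\dots,i_h$ be the indices of the successive letters of $\beta$. In case (A), let $i_1,\dots,i_{h-1}$ be the indices of the successive letters of $\beta x_9^{-1}$, and put $i_h=1$. In both cases put $q=3h+2$.

Form a sphere by gluing two copies of the rectangle $[0,p]\times[0,q]$, the *front* and the *back*, along their common boundary, the *seam*. For $1\le i\le p-1$, the *meridian* $X_i$ is the closed curve formed by the two copies of $\{i\}\times[0,q]$. The *parallels* $Y_1,\dots,Y_{q-1}$ are defined in the same way from the segments $[0,p]\times\{j\}$. We write $X_0$ and $Y_0$ for the left and bottom sides of the seam. The square $[i-1,i]\times[j-1,j]$, on the front or on the back, is the *cell* in column $i$ and row $j$.

In case (A), the grid consists of the meridians, the parallels and the seam. Its faces are the cells. The corners of the rectangle are not crossings, so the eight corner cells are triangles. All other cells are quadrilaterals.

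In case (B), the grid consists of the meridians and the parallels only. Each cell along the seam forms one face together with its copy on the other side, and we regard the two as the same cell. The four corner cells are bigons, and all other cells are quadrilaterals.

In both cases the grid is a reduced shadow whose corner faces have their sizes in $S$.

**The trominoes.** We divide the quadrilaterals into bands of width three.

- For $1\le s\le h$, the band $F_s$ consists of the front cells in rows $3s-1,3s,3s+1$. In case (A) we prolong it across the seam by three back cells at each end, and call these its columns $0$ and $p+1$.
- For $1\le s\le g$, the band $B_s$ consists of the back cells in columns $3s-1,3s,3s+1$. In case (A) we prolong it across the seam by three front cells at each end, and call these its rows $0$ and $q+1$.

Every quadrilateral lies in exactly one band. In each band we select some disjoint $3\times3$ squares. Each selected square is divided into three trominoes running along the band, and the rest of the band is divided into trominoes running across it. The squares are selected as follows.

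- In $F_s$ we select one square, centred in column $i_s$.
- In $B_s$ we select the squares centred in the rows $j\equiv\rho_s\pmod 3$, where $1\le j\le q-1$ in case (A) and $2\le j\le q-1$ in case (B). Here $\rho_2=0$, $\rho_3=1$, and $\rho_s=2$ for all other $s$.

For the moment, twist every tromino with a single crossing. A horizontal tromino with its middle cell in column $i$ produces a crossing of $X_{i-1}$ and $X_i$, which we call a letter $x_i$. A vertical tromino with its middle cell in row $j$ produces a crossing of $Y_{j-1}$ and $Y_j$, which we call a letter $y_j$. Counting trominoes gives the following.

- $F_s$ contains three letters $x_{i_s}$. It also contains $p-1$ letters $y_{3s}$ in case (A), and $p-3$ in case (B). Both numbers are even.
- $B_s$ contains three letters $y_j$ for each of its squares. It also contains some letters $x_{3s}$. In case (B) there are two. In case (A) there are four, except that $B_3$ contains only one.

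**The meridians.** Disregard the parallels, the seam and the letters $x_1$. What remains is the shadow of a closed braid on the strands $X_1,\dots,X_{p-1}$. It passes through $F_1,\dots,F_h$ in this order, and then through the bands $B_s$, which lie side by side.

Choose the signs of the three letters $x_{i_s}$ in $F_s$ so that their product is the corresponding letter of $\beta$ in case (B), or of $\beta x_9^{-1}$ in case (A). The letters $x_{3s}$ from different bands $B_s$ commute. Their signs can be chosen so that their product is $1$ in case (B) and $x_9$ in case (A). Either way the braid equals $\beta$. So this closed braid shadow, which we call $Q$, carries $L$.

**The parallels.** Now disregard instead the meridians, the seam and the letters $y_1$. What remains is the shadow of a closed braid on the strands $Y_1,\dots,Y_{q-1}$. We compute its permutation, letting $y_j$ stand also for the transposition $(j-1\ \ j)$.

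The bands $F_s$ contribute commuting transpositions, each an even number of times, so together they contribute nothing. The band $B_s$ contributes the product of the commuting transpositions $y_j$ with $2\le j\le q-1$ and $j\equiv\rho_s\pmod 3$. The consecutive bands $B_4,\dots,B_g$ all contribute the same involution, and they cancel since $g-3$ is even.

There remain $B_1,B_2,B_3$, which together contribute each of $y_2,\dots,y_{q-1}$ exactly once. Such a product is a single cycle, whatever the order of its factors, because each new factor joins two different cycles. Hence the parallels form one closed curve.

**Splicing in case (A).** Restore the seam and the three letters $y_1$, which lie in $B_3$. They are three consecutive crossings between the seam and the curve just found. Since three is odd, they merge these two curves into one closed curve $U$.

Now restore the three letters $x_1$, which lie in $F_h$. Let $\alpha$ be the part of $X_1$ that runs through $F_h$. It contains no crossing of $Q$. A strand entering at the bottom of $\alpha$ passes through the three crossings $x_1$ and arrives on the seam. It then travels once around $U$, passes through the same three crossings again, and leaves at the top of $\alpha$. So the whole shadow is obtained from $Q$ by replacing $\alpha$ with a single arc. By Lemma 2.1(b) it carries $L$.

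**Splicing in case (B).** Here we alter the construction in one place. The band $B_1$ has a vertical tromino in column 4 and rows $1,2,3$. The band $B_2$ has one in column 5 and rows $2,3,4$. We leave these two trominoes untwisted.

For $j=1,2,3$, the back cell in column 4 and row $j$ lies opposite the back cell in column 5 and row $j+1$, at a crossing of $X_4$ and $Y_j$. Replace this crossing by $H_{n-3}$, with its top and bottom sides facing these two cells. The six cells of the two trominoes become $n$-gons. All the new faces are bigons, no other face changes its size, and the shadow stays reduced.

Let $\alpha$ be the part of $X_4$ on the back that runs from just below the first of these three crossings to just above the last. It contains no crossing of $Q$, since the letters $x_{3s}$ do not involve $X_4$. As $n-3$ is even, $H_{n-3}$ has pairing $\asymp$. So, passing from column 4 to column 5:

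- $Y_2$ continues as $Y_1$, and $Y_3$ continues as $Y_2$;
- $Y_1$ runs into the lower end of $\alpha$;
- the upper end of $\alpha$ continues as $Y_3$.

Imagine the two ends of $\alpha$ joined directly. Then the parallels undergo a 3-cycle between $B_1$ and $B_2$, and this 3-cycle is the product of $y_2$ and $y_3$ in some order. On the other hand, $y_2$ now occurs only twice in $B_1$ and $y_3$ only twice in $B_2$, so these letters drop out there. The permutation of the parallels is therefore still a product containing each of $y_2,\dots,y_{q-1}$ exactly once, and is a single cycle.

Undoing the imagined connection, we see that the parallels and the remains of $\alpha$ form one arc joining the two ends of $\alpha$. Again Lemma 2.1(b) shows that the shadow carries $L$.

**Conclusion.** Finally, replace the single crossing in each twisted tromino by the $n$-tile. The resulting shadow is reduced, and all its faces have their sizes in $S$. By Lemma 2.1(a) it still carries $L$. ∎

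**Proposition 3.2.** *Let $S$ be one of the sets in (2), with $n\ge5$. Then there is an $n$-tile for $S$.*

*Proof.* We take the three families in turn.

**Case 1: $S=\{2,n\}$ with $n$ odd.** The closure of $\sigma_1^2\sigma_2^{\,n-2}\sigma_1^{\,n-2}\sigma_2^2$ has one curve. Its faces are bigons, four $n$-gons and two quadrilaterals. The quadrilaterals share the edge that joins the last letter to the first, so this shadow is a $(4,4)$-pad.

If $n\equiv1\pmod4$, apply $(*)$ to $V_3$ with $(n-5)/4$ copies of this pad. The result has type $(n-4,n-2,n-4,n-2)$ and is an $n$-tile.

Let $n\equiv3\pmod4$. The closure of $(\sigma_1\sigma_2)^2$ has one curve, two bigons and four triangles. The triangles form a ring in which consecutive ones share an edge. Insert $(n-3)/4$ copies of the $(4,4)$-pad between two consecutive triangles, turning them into $n$-gons. The other two triangles share an edge, so we have obtained a $(3,3)$-pad. For $n\ge11$, apply $(*)$ to $V_3$ with two $(3,3)$-pads and $(n-11)/4$ copies of the $(4,4)$-pad. This again gives an $n$-tile of type $(n-4,n-2,n-4,n-2)$.

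For $n=7$ we use the following sequence of tangles. In each step the new inner face is a heptagon, so $K_{10}$ is a 7-tile.

| Tangle | Type | Pairing |
|---|---|---|
| $K_1=H_5*H_2$ | $(5,2,2,2)$ | $\asymp$ |
| $K_2=K_1+V_5$ | $(6,5,3,2)$ | $\times$ |
| $K_3=H_1*K_2$ | $(1,6,3,3)$ | $\parallel$ |
| $K_4=K_3+H_1$ | $(2,1,4,3)$ | $\parallel$ |
| $K_5=K_4*H_3$ | $(2,2,3,4)$ | $\times$ |
| $K_6=V_3+K_5$ | $(3,2,4,3)$ | $\asymp$ |
| $K_7=K_6*H_3$ | $(3,3,3,4)$ | $\asymp$ |
| $K_8=V_3+K_7$ | $(4,3,4,3)$ | $\times$ |
| $K_9=H_3*K_8$ | $(3,4,4,4)$ | $\parallel$ |
| $K_{10}=K_9*H_3$ | $(3,5,3,5)$ | $\times$ |

**Case 2: $S=\{2,3,n\}$ with $6\mid n$.** The closure of $\sigma_1^3$ is a $(2,3)$-pad, and the closure of $(\sigma_1\sigma_2)^2$ is a $(3,3)$-pad. For $n\ge12$, apply $(*)$ to $H_1$ with two $(2,3)$-pads and $(n-9)/3$ copies of the $(3,3)$-pad. Their labels add up to $(n-5,n-3)$, so the result is an $n$-tile of type $(n-4,n-2,n-4,n-2)$.

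Let $n=6$. The tangle $H_2*(V_2+H_1)$ has type $(2,2,2,3)$ and pairing $\asymp$. Its inner faces are two bigons, a triangle and a quadrilateral, and the last two share an edge. Insert a $(2,3)$-pad into this edge so that both become hexagons, and call the result $K$. Then $H_1*K*H_1$ has type $(1,4,1,5)$, pairing $\asymp$ and two new triangles. Finally, $H_1+(H_1*K*H_1)$ has type $(2,4,2,1)$, pairing $\times$ and one new hexagon. It is a 6-tile.

**Case 3: $S=\{3,n\}$ with $3\nmid n$.** The closure of $(\sigma_1\sigma_2)^n$ has one curve, two $n$-gons and $2n$ triangles. An edge joining a $\sigma_1$ to a $\sigma_2$ lies between two triangles, so this shadow is a $(3,3)$-pad.

We also need a way to enlarge two faces that lie opposite each other at a crossing. We claim:

> $(**)$ For every $j\ge0$ there is a tangle $D_j$ of type $(1+3j,1,1+3j,1)$ and pairing $\times$ whose inner faces have their sizes in $S$.

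To prove this, mark points $0,1,\dots,5$ in cyclic order on a circle. Draw the chords $03$, $15$, $24$ inside the circle and the chords $14$, $02$, $35$ outside it. The chord $03$ crosses each of the other two inner chords once, and $14$ crosses each of the other two outer chords once. This gives a reduced shadow with two curves, namely the circle and the union of the chords. It is invariant under the half-turn $i\mapsto i+3$. Its twelve faces lie on the two sides of the six arcs of the circle. The faces inside the arcs $12$ and $45$ and outside the arcs $23$ and $50$ are quadrilaterals, and the other eight are triangles.

A small disc around the arc $01$ contains a braid $\sigma_1\sigma_2$. Its three incoming strands are, in order, the arc $50$ and the chords $03$ and $15$. Its outgoing strands are, in order, the chords $02$ and $14$ and the arc $12$. The two faces flanking this braid are the quadrilaterals at the arcs $50$ and $12$. Replace the braid by $(\sigma_1\sigma_2)^{n-3}$, and make the corresponding replacement at the arc $34$. The four quadrilaterals become $n$-gons, and all the other faces are triangles.

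If $n\equiv1\pmod3$, the permutation of the braid has not changed, and neither have the curves. If $n\equiv2\pmod3$, the first new braid joins the arc $50$ to the chord $14$, the chord $03$ to the arc $12$, and the chord $15$ to the chord $02$. The second joins the arc $23$ to the chord $14$, the chord $03$ to the arc $45$, and the chord $24$ to the chord $35$. So there are again two curves. One consists of the remaining arcs of the circle and the chords $14$ and $03$, and the other consists of the chords $15$, $02$, $24$ and $35$.

In both cases the point 2 is a crossing of two different curves, and the faces around it have sizes $3,n,3,n$ in cyclic order. Removing a small disc around this crossing leaves a tangle $M$ of type $(2,n-1,2,n-1)$ and pairing $\times$. Put
$$D_0=H_1,\qquad D_{j+1}=D_j+M+H_1 .$$
Each of the two sums creates an $n$-gon, and the sum of three tangles of pairing $\times$ has pairing $\times$. This proves $(**)$.

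If $n\equiv2\pmod3$, then $D_{(n-5)/3}$ has type $(n-4,1,n-4,1)$ and is an $n$-tile.

Let $n\equiv1\pmod3$, so that $n\ge7$. The closure of $(\sigma_1\sigma_3\sigma_2)^3$ has one curve, eight triangles and three quadrilaterals $Q_1,Q_2,Q_3$. Any two of the quadrilaterals lie opposite each other at one of the crossings $\sigma_2$. Replace the two crossings $\sigma_2$ on $Q_1$ by copies of $D_1$, and the third by $D_{(n-7)/3}$, always with the top and bottom sides facing the quadrilaterals. There is still one curve. The faces $Q_2$ and $Q_3$ are now $n$-gons, $Q_1$ has size 10, and all other faces have their sizes in $S$.

Orient the braid downwards. On the boundary of $Q_1$, let $e$ be the edge from the crossing $\sigma_1$ to the lower copy of $D_1$. Let $e'$ be the edge from the upper copy of $D_1$ to the crossing $\sigma_3$. An arc across $Q_1$ from $e$ to $e'$ divides $Q_1$ into two halves with five corners each, and the faces beyond $e$ and $e'$ are two different triangles. Removing a thin disc around this arc leaves a tangle of type $(3,5,3,5)$.

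Both $e$ and $e'$ run from the upper half of $Q_1$ to the lower half. Hence the two ends bordering the upper half are both outgoing, and the pairing is not $\parallel$. It is not $\asymp$ either, since the shadow had only one curve. So it is $\times$. Applying $(*)$ with $(n-7)/3$ copies of the $(3,3)$-pad gives an $n$-tile of type $(n-4,n-2,n-4,n-2)$. ∎

We can now put the pieces together.

*Proof of Theorem 1.2.* Clearly statement 1 implies statement 2.

Assume statement 2. By (1), the set $S$ contains 2 or 3. If $S\subseteq\{2,3\}$, then (1) shows that an $S$-diagram has at most eight faces, and only finitely many knots arise. So $S$ has an element at least 4. By [1, Theorem 2.3], a diagram whose face sizes are all divisible by some $d>1$ has at least $d$ components. Hence $\gcd S=1$, and statement 3 holds.

Assume statement 3. We check that $S$ contains one of the sets in (2). If $3\notin S$, then $2\in S$, and $S$ contains an odd number, which is at least 5. If $S$ contains 3 and some $n\ge4$ with $3\nmid n$, we are done as well. In the remaining case, $3\in S$ and all elements of $S$ greater than 3 are multiples of 3. Then $2\in S$, because $\gcd S=1$. Choose $n\in S$ with $n\ge4$, and take $\{2,n\}$ if $n$ is odd and $\{2,3,n\}$ if $n$ is even.

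The set $\{3,4\}$ is universal by Theorem 1.1. Every other set in (2) is universal by Proposition 3.2 and Theorem 3.1. Hence $S$ is universal. ∎

## 4 Other tiles

The proof of Theorem 3.1 does not need the same tangle in every tromino. Any tangle of pairing $\times$ leads to the same link. We can also make the number of trominoes as large as we like, by appending copies of $x_2x_2^{-1}$ to $\beta$. Using tiles for several values of $n$ in one grid gives the following.

**Proposition 4.1.** *Let $N$ be a non-empty finite set of integers, all at least 5. If no element of $N$ is divisible by 3, then every link has a diagram whose set of face sizes is exactly $N\cup\{3\}$. If all elements of $N$ are odd, the same holds for $N\cup\{2\}$.*

*Proof.* Follow case (A) of Theorem 3.1 for the first statement, and case (B), with any one element of $N$ in the splicing step, for the second. Twist each tromino with an $n$-tile for $\{3,n\}$, respectively $\{2,n\}$, for some $n\in N$, and use each $n\in N$ at least once. The corner faces of the grid supply the size 3, respectively 2. ∎

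The same observation reduces a theorem of Eberhard type for links to a local question. Let $S$ and $n$ be as in Theorem 3.1, and let $(p_k)_{k\notin S}$ be non-negative integers, only finitely many of them non-zero. Suppose that whenever $p_k>0$ there is a tangle that satisfies the definition of an $n$-tile, except that exactly one of its inner faces has size $k$. Use $p_k$ copies of this tangle for each such $k$, and ordinary tiles elsewhere. Then every link has a diagram with exactly $p_k$ faces of size $k$ for all $k\notin S$. Such tangles would be the counterparts of the basic triarcs of [4]. We do not construct them here.

## 5 Outlook

Theorem 1.2 says which face sizes suffice for drawing all links. It leaves open how far the numbers of faces can be controlled. The results of [4] and [12] suggest the following question, which Section 4 reduces to finding one tangle for each $k$.

**Problem 5.1.** Let $S$ be one of the sets in (2) with $n\ge5$, and let $(p_k)_{k\ge2,\,k\notin S}$ be a finitely supported sequence of non-negative integers. Does every link have a diagram with exactly $p_k$ faces of size $k$ for every $k\notin S$?

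Our diagrams are reduced, as the definition in [1] requires. For most $n$, however, the pads make them composite. It would be interesting to know whether Theorem 1.2 remains true when the diagrams are required to be prime.
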